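\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HFp}{HF^+}
\newcommand{\HFred}{HF^+_{\mathrm{red}}}
\newcommand{\Ired}{\widehat I}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Char}{\operatorname{Char}}

\title[Fr{\o}yshov's invariant and Seifert fibered spaces]{On Fr{\o}yshov's instanton invariant and\\ Seifert fibered homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine Fr{\o}yshov's instanton invariant $h$ for all Seifert fibered integral homology three--spheres: it is half of the Heegaard Floer correction term. Both Floer homologies of such a manifold lie in a single parity, so Casson's invariant reduces the problem to a comparison of the two reduced groups. We carry out this comparison for all almost-rational plumbed homology spheres. We show that the reduced instanton group, with $u^2-64$ in the role of $U$, consists of two copies of the reduced Heegaard Floer module.
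\end{abstract}

\maketitle

\section{Introduction}

Instanton Floer homology and Heegaard Floer homology each provide a homomorphism from the homology cobordism group onto the integers. These are Fr{\o}yshov's invariant $h$ \cite{Froy} and one half of the correction term $d$ of Ozsv\'ath and Szab\'o \cite{AbsGraded}. It is a long-standing question whether they coincide. The question has been open even for Seifert fibered homology spheres. For these manifolds there is an algorithm for $d$ \cite{Plumb,Nemethi}, and the instanton groups are well understood \cite{FSseifert,KK,FurutaSteer}. But $h$ depends on counts of instantons limiting to the trivial connection, and to our knowledge it has been calculated only in special cases. The purpose of this paper is to settle the question for all Seifert fibered homology spheres.

\subsection{Seifert fibered spaces and the $h$--invariant}

All Floer groups will have complex coefficients. We orient $\Sigma(a_1,\dots,a_n)$ as the boundary of a negative-definite plumbing, so that $h(\Sigma(2,3,5))=1$ and $d(\Sigma(2,3,5))=2$. The following result is proved in Section~\ref{sec:Casson}.

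\begin{theorem}
\label{intro:h}
If $Y$ is a Seifert fibered integral homology three--sphere, with either orientation and any number of singular fibers, then
$$h(Y)=\frac{d(Y)}{2}.$$
\end{theorem}

Since both sides are homomorphisms, the equality extends to any homology sphere which is homology cobordant to a connected sum of Seifert fibered ones. We do not settle the question for arbitrary homology spheres.

The theorem turns $h$ into a combinatorial quantity.

\begin{cor}
Let $X$ be the negative-definite star-shaped plumbing bounded by the homology sphere $Y=\Sigma(a_1,\dots,a_n)$. Then
$$h(Y)=\max_K\frac{K^2+b_2(X)}{8},$$
where $K$ runs over the characteristic elements of $H^2(X;\Z)$. In particular, $h(Y)=0$ if and only if the intersection form of $X$ is diagonalizable.
\end{cor}

\begin{proof}
Combine Theorem~\ref{intro:h} with the formula for $d$ in \cite[Corollary~1.5]{Plumb}, and with Elkies' characterization of the diagonal lattice \cite{Elkies}.
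\end{proof}

\begin{cor}
\label{cor:Torus}
Let $p,q\geq 2$ be relatively prime, and let $k\geq 1$. Then $h(\Sigma(p,q,pqk-1))$ is the number of integers less than $(p-1)(q-1)/2$ of the form $ap+bq$ with $a,b\geq 0$.
\end{cor}

\begin{proof}
This number is the torsion coefficient $t_0$ of the torus knot $T_{p,q}$. The manifold is $-S^3_{1/k}(T_{p,q})$, whose correction term is $2t_0$, cf.\ \cite{AbsGraded,NiWu}.
\end{proof}

For comparison, Fr{\o}yshov showed that $h(\Sigma(p,q,pqk+1))=0$ and $h(\Sigma(p,q,pqk-1))>0$ in \cite{Froy}. In \cite{FroyIneq} he gave a lower bound for $h$ in terms of lattices and an upper bound in terms of the slice genus. These bounds meet for $\Sigma(2,2n-1,4n-3)$, giving $h=\lfloor n/2\rfloor$, in agreement with Corollary~\ref{cor:Torus}. They cannot meet in general: the corollary gives $h(\Sigma(5,6,29))=3$, while the genus bound is $5$. The mod $2$ instanton invariant $q_3$ behaves quite differently, having absolute value at most one on Seifert fibered homology spheres \cite{DLM}.

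\subsection{The reduced Floer groups}

For a homology sphere $Y$, Fr{\o}yshov defines a subquotient $\Ired(Y)$ of the instanton Floer group $I(Y)$, called the reduced group. It carries an endomorphism $u$ of degree four, and $u^2-64$ is nilpotent. On the Heegaard Floer side we have the reduced group $\HFred$, with its nilpotent endomorphism $U$.

We compare the two for the boundaries $Y(G)$ of N\'emethi's almost-rational plumbing graphs $G$. This class, recalled in Subsection~\ref{subsec:Plumbings}, contains all the $\Sigma(a_1,\dots,a_n)$.

\begin{theorem}
\label{intro:Reduced}
Let $Y=Y(G)$ be an integral homology sphere, where $G$ is almost-rational. Write
$$\HFred(-Y)\cong\bigoplus_i\C[U]/(U^{\ell_i}).$$
Then there is an isomorphism of $\C[u]$--modules
$$\Ired(Y)\cong\bigoplus_i\C[u]/\big((u^2-64)^{\ell_i}\big).$$
\end{theorem}

As an illustration, take $\Sigma(2,7,15)$, which is $-1$ surgery on $T_{2,7}$. The $\ell_i$ are the non-zero torsion coefficients $1,1,2,1,1$ of this knot. Thus $u$ has one Jordan block of size two and four of size one for each of the eigenvalues $\pm 8$.

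Theorem~\ref{intro:h} is deduced from Theorem~\ref{intro:Reduced} by way of the following identity.

\begin{theorem}
\label{intro:Defect}
For $Y$ as in Theorem~\ref{intro:Reduced},
$$2h(Y)-d(Y)=\dim I(Y)-|\chi(I(Y))|.$$
In particular $h(Y)\geq d(Y)/2$, with equality if and only if $I(Y)$ lies in a single $\Z/2\Z$--grading.
\end{theorem}

\subsection{The method, and earlier work}

The guiding idea comes from Ozsv\'ath and Szab\'o's work on Seifert fibered surgeries \cite{Seifert}. The Floer homology of a Seifert fibered space lies in one parity, so there is no cancellation in its Euler characteristic. A classical invariant then ties the rank of the reduced group to the correction term. In \cite{Seifert} this constrains the Alexander polynomial of a knot. Here we apply it in two Floer theories at once, with Casson's invariant as the common Euler characteristic.

The closest predecessor of Theorem~\ref{intro:Reduced} is the theorem of Alfieri, Baldwin, Dai and Sivek \cite{ABDS}, that the framed instanton homology of an almost-rational plumbed manifold is isomorphic to $\widehat{HF}$. Framed homology is the Floer homology of $Y\# T^3$, and by Scaduto's work \cite{Scaduto} it sees the kernel of $u^2-64$. Thus \cite{ABDS} determines the number of summands of $\Ired(Y)$. To find $h$ we need their lengths.

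To see the lengths, we replace $T^3$ by three--manifolds $Z$ for which $u^2-64$ has arbitrarily large order of nilpotency. The structure theorem for manifolds of simple type, on which \cite{ABDS} relies, is then unavailable. In its place we use the full blow-up formula of Fintushel and Stern \cite{FSblowup}. In a suitable coordinate $U$ near $u=8$, this formula takes the same shape as the blow-up formula of Heegaard Floer homology. We deduce from it that the relative Donaldson invariants of a plumbing satisfy the relations of lattice homology to all orders in $U$. The calculation for $Y(G)\# Z$ then follows the inductive scheme of \cite{Plumb,Nemethi}, as does that of \cite{ABDS}.

The use of theta functions to expand Donaldson invariants is familiar from \cite{GZ,MW}, and universal relations for embedded spheres in closed four--manifolds are studied in \cite{FSblowup,Wieczorek}.

\section{A brief review of instanton Floer homology}
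\label{sec:Review}

Let $M$ be a closed, connected, oriented three--manifold. We specify an $SO(3)$--bundle over $M$ by a closed one--manifold $\gamma\subset M$ dual to $w_2$. We call $(M,\gamma)$ {\em admissible} if $\gamma$ has odd intersection with some closed oriented surface. In this case there is a finite-dimensional, relatively $\Z/8\Z$--graded Floer group $I(M,\gamma)$, cf.\ \cite{BD,Donaldson,Scaduto}.

Let $(W,\nu)$ be a connected cobordism between admissible pairs, where $\nu$ is a properly embedded surface, not necessarily orientable, which specifies the bundle. It induces maps $D_{W,\nu}(z)$ between the Floer groups, depending linearly on $z\in\operatorname{Sym}(H_0(W;\C)\oplus H_2(W;\C))$. Up to a sign which is independent of $z$, these maps depend only on the mod $2$ homology class of $\nu$ rel boundary, and they are multiplicative under composition of cobordisms. Such overall signs will play no role. Note that curves which are homologous mod $2$ have isomorphic Floer groups, the isomorphism being induced by a surface in the product cobordism.

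The class $x$ of a point acts on $I(M,\gamma)$ with degree four, and it commutes with all cobordism maps. Fr{\o}yshov's operator is $u=\pm4x$. The following is due to Fr{\o}yshov \cite[Theorem~9]{Froy} and Mu\~noz \cite{Munoz}; see \cite[Corollary~1]{ChenScaduto}.

\begin{theorem}
\label{thm:Nilpotent}
The operator $x^2-4$ on $I(M,\gamma)$ is nilpotent. It is zero if $\gamma$ has odd intersection with an embedded torus. If $\gamma$ has odd intersection with an embedded sphere, then $I(M,\gamma)=0$.
\end{theorem}

Let $I_+(M,\gamma)$ be the generalized eigenspace of $x$ for the eigenvalue $2$. Multiplication by $e^{\pi i j/4}$ in degree $j$ conjugates $x$ to $-x$. Hence the eigenvalues $\pm2$ have Jordan blocks of the same sizes, and $\dim I_+=\frac12\dim I$.

We use Floer's exact triangle in the form given in \cite[Theorem~2.1 and Section~3]{Scaduto}.

\begin{theorem}
\label{thm:Triangle}
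Let $M_0$ and $M_1$ be obtained by $0$ and $1$ surgery on a framed knot in $M$ disjoint from $\gamma$, and let $c\subset M_0$ be the core of the surgery torus. If all three pairs are admissible, there is an exact sequence
$$\cdots\longrightarrow I(M,\gamma)\stackrel{A}{\longrightarrow} I(M_0,\gamma\cup c)\stackrel{B}{\longrightarrow} I(M_1,\gamma)\longrightarrow I(M,\gamma)\longrightarrow\cdots$$
The maps are induced by the two--handle cobordisms, with suitable bundles. The composite of the cobordisms for $A$ and $B$ contains a sphere of square $-1$, formed from the cocore of the first handle and the core of the second, and the bundle is non-trivial on this sphere.
\end{theorem}

By the choice of $\gamma$, we can prescribe the bundle on any one of the three manifolds. Since the maps commute with $x$, the sequence remains exact for $I_+$.

\subsection{The blow-up formula}

Let $\sigma$ be the Weierstrass sigma function with invariants
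$$g_2=4\Big(\frac{x^2}{3}-1\Big),\qquad g_3=\frac{8x^3-36x}{27},$$
and let $\sigma_3$ be the even sigma function associated to the root $-x/3$ of $4y^3-g_2y-g_3$. Set
$$B_+(x,t)=e^{-xt^2/6}\sigma_3(t)=1+O(t^4),\qquad B_-(x,t)=e^{-xt^2/6}\sigma(t)=t+O(t^3).$$
These are power series in $t$ whose coefficients are polynomials in $x$.

\begin{theorem}[Fintushel--Stern \cite{FSblowup}]
\label{thm:Blowup}
Let $E$ be the exceptional sphere in $\widetilde W=W\#\CPbar$. For all $z$ coming from $W$ we have, up to overall signs,
$$D_{\widetilde W,\nu}(e^{tE}z)=D_{W,\nu}(B_+(x,t)z),\qquad D_{\widetilde W,\nu+E}(e^{tE}z)=D_{W,\nu}(B_-(x,t)z).$$
\end{theorem}

In \cite{FSblowup} this is stated for closed four--manifolds, with no hypothesis of simple type. It is derived there by formal manipulation from a few relations for embedded spheres, each proved by stretching a neck around the sphere. The argument therefore applies to cobordisms between admissible pairs, cf.\ \cite[Section~5.1]{BS}.

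We rewrite the formula over the ring $R=\C[[U]]$. For $\epsilon=\pm1$, let
$$\theta_\epsilon(t)=\sum_{k\ \mathrm{odd}}\epsilon^{(k-1)/2}\,U^{(k^2-1)/8}\,e^{kt}.$$
Modulo $U$ this is $e^t+\epsilon e^{-t}$.

\begin{lemma}
\label{lemma:Theta}
There are elements $x(U)=2+64U+\cdots$ and $\kappa$ of $R$, and units $\rho,b_+,b_-$ of $R$, such that
$$B_\pm(x(U),\rho t)=b_\pm\, e^{-\kappa t^2}\,\theta_\pm(t)$$
in $R[[t]]$.
\end{lemma}

\begin{proof}
We use the classical formulas of \cite[Chapters~20 and~21]{WW}. For small $q\neq0$, let $\vartheta_3=\sum q^{n^2}$ and $\vartheta_4=\sum(-1)^nq^{n^2}$, and put
$$\rho=\vartheta_3\vartheta_4=1-4q^2+\cdots,\qquad x=\frac{\vartheta_3^4+\vartheta_4^4}{\rho^2}=2+64q^2+\cdots.$$
Both are holomorphic functions of $U=q^2$.

Consider the lattice with half-period $\Omega=i\pi\rho/2$ and nome $q$. The differences between $\wp(\Omega)$ and the other two roots of its cubic are $(\pi/2\Omega)^2\vartheta_3^4$ and $(\pi/2\Omega)^2\vartheta_4^4$. These have sum $-x$ and product $1$. Since the three roots add up to zero, $\wp(\Omega)=-x/3$, and the cubic is $4s(s^2-xs+1)$ with $s=y+x/3$. On expanding, this is $4y^3-g_2y-g_3$.

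Now $\sigma(\rho t)$ and $\sigma_3(\rho t)$ are constant multiples of the Jacobi functions $\vartheta_1$ and $\vartheta_2$ at the argument $\pi\rho t/2\Omega=-it$, times a common Gaussian factor. These Jacobi functions are in turn constant multiples of $\theta_-(t)$ and $\theta_+(t)$. This gives the formula, with constants $\kappa$ and $b_\pm$ depending on $q$. The first Taylor coefficients in $t$ show that
$$b_+=\frac1{\theta_+(0)},\qquad b_-=\frac{\rho}{\theta_-'(0)},\qquad \kappa=\frac{\theta_+''(0)}{2\theta_+(0)}.$$
All three are holomorphic in $U$, with value $\frac12$ at $U=0$.
\end{proof}

The substitution $x=x(U)$ identifies $\C[[x-2]]$ with $R$. In this way $I_+(M,\gamma)$ becomes an $R$--module, in which a Jordan block of size $N$ is a summand $R/(U^N)$. All cobordism maps are $R$--linear. For $\alpha\in H_2(W;\C)$, define
$$\Phi_{W,\nu}(\alpha)=e^{-\kappa\,\alpha\cdot\alpha}\sum_{n\geq0}\frac{\rho^n}{n!}\,D_{W,\nu}(\alpha^n).$$
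This is a formal power series in $\alpha$, whose coefficients are $R$--linear maps between the groups $I_+$. We write $\doteq$ for equality up to multiplication by a unit of $R$ which is independent of the variables. The composition law and the blow-up formula become
\begin{align}
\Phi_{W_1\cup W_2,\,\nu_1\cup\nu_2}(\alpha_1+\alpha_2)&\doteq\Phi_{W_2,\nu_2}(\alpha_2)\circ\Phi_{W_1,\nu_1}(\alpha_1),\label{eq:Compose}\\
\Phi_{\widetilde W,\tilde\nu}(\alpha+tE)&\doteq\theta_\epsilon(t)\,\Phi_{W,\nu}(\alpha).\label{eq:Blowup}
\end{align}
Here $\tilde\nu$ is either $\nu$ or $\nu+E$, and $\epsilon=(-1)^{\tilde\nu\cdot E}$.

\subsection{Homology spheres}
\label{subsec:Spheres}

Let $Y$ be an integral homology sphere, and let $(C,\partial)$ be its Floer complex, with homology $I(Y)$. (The passage between homology and cohomology dualizes everything, and does not affect dimensions or Jordan forms.) Instantons limiting to the trivial connection give chain maps $\delta\colon C\to\C$ and $\delta'\colon\C\to C$. There is also a map $\tilde u\colon C\to C$ of degree four, and after rescaling $\delta'$ we have
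$$\partial\tilde u-\tilde u\partial=\delta'\delta,$$
cf.\ \cite[Section~3]{Froy}. At least one of $\delta$ and $\delta'$ vanishes on homology. If $\delta$ does, then $\Ired(Y)$ is the quotient of $I(Y)$ by the span of the classes $\tilde u^n\delta'(1)$, $n\geq0$. If $\delta'$ does, then $\Ired(Y)$ is the intersection of the kernels of the maps $\delta\tilde u^n$.

In either case $\tilde u$ induces the endomorphism $u$ of $\Ired(Y)$, and $u^2-64$ is nilpotent \cite[Theorem~10]{Froy}. As before, $u$ is conjugate to $-u$. So there are positive integers $\ell'_i$ with
\begin{equation}
\label{eq:IredForm}
\Ired(Y)\cong\bigoplus_i\C[u]/\big((u^2-64)^{\ell'_i}\big).
\end{equation}

By definition, $2h(Y)$ is the difference between the Euler characteristics of $\Ired(Y)$ and $I(Y)$, with the sign chosen so that $h(\Sigma(2,3,5))=1$. The part of $I(Y)$ which is lost in forming $\Ired(Y)$ lies in a single degree modulo four. Therefore
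\begin{equation}
\label{eq:hDim}
\dim I(Y)=\dim\Ired(Y)+2|h(Y)|.
\end{equation}
Moreover, $h(Y)\geq0$ if $Y$ bounds a negative-definite four--manifold \cite[Theorem~3]{Froy}.

We will need Fukaya's connected sum theorem \cite{Fukaya}, in the version for a homology sphere and an admissible pair which is proved in \cite[Section~9]{Scaduto}. To state it, let $\mathcal C(Y)$ be the $\Z/2\Z$--graded complex of free $\C[y]$--modules
$$\mathcal C(Y)=C[y]\oplus C[y]\oplus\C[y],\qquad \mathbf d(a,b,r)=\big(\partial a,\ (\tilde u-y)a-\partial b+\delta'r,\ \delta a\big).$$

\begin{theorem}
\label{thm:ConnSum}
Let $(Z,w)$ be admissible, with Floer complex $C_Z$. Then $I(Y\# Z,w)$ is isomorphic, as a vector space, to the homology of $\mathcal C(Y)\otimes_{\C[y]}C_Z$. Here $y$ acts on $C_Z$ by a chain map inducing $\pm4x$.
\end{theorem}

\subsection{Plumbings}
\label{subsec:Plumbings}

Let $G$ be a forest with integer weights $m(v)$ on its vertices. Let $X(G)$ be the corresponding plumbing of spheres, and $Y(G)$ its boundary. We identify the vertices with a basis of $H_2(X(G))$. All our graphs will be negative-definite. We write $\det G=|H_1(Y(G);\Z)|$, and $\Char(G)$ for the set of characteristic elements of $H^2(X(G);\Z)$.

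A vertex is {\em bad} if $m(v)>-\deg(v)$. A tree is {\em rational} if it is the resolution graph of a rational surface singularity, and we call a forest rational if all its components are. A tree is {\em almost-rational} if it can be made rational by lowering the weight of at most one vertex. We use only the following properties of these notions, for which see \cite[Sections~6 and~8]{Nemethi}. A graph without bad vertices is rational, and rationality is preserved by deleting vertices and by lowering weights. In particular, the star-shaped graph of $\Sigma(a_1,\dots,a_n)$ is almost-rational.

Let $\mathcal T^+=\C[U,U^{-1}]/U\cdot\C[U]$. Let $\mathbb H^+(G)$ be the module of finitely supported functions $\phi\colon\Char(G)\to\mathcal T^+$ such that
\begin{equation}
\label{eq:Lattice}
U^a\phi(K+2\PD[v])=U^b\phi(K)\qquad\text{whenever } a,b\geq0\text{ and } a-b=\frac{K(v)+m(v)}{2}.
\end{equation}

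\begin{theorem}[Ozsv\'ath--Szab\'o \cite{Plumb}, N\'emethi \cite{Nemethi}]
\label{thm:Lattice}
If $G$ is almost-rational, then $\HFp(-Y(G))$ has even $\Z/2\Z$--grading, and
$$\mathbb H^+(G)\cong\HFp(-Y(G))\cong(\mathcal T^+)^{\det G}\oplus\HFred(-Y(G))$$
as $\C[U]$--modules. If $G$ is rational, then $\HFred(-Y(G))=0$.
\end{theorem}

\section{Relationship with lattice homology}
\label{sec:Lattice}

Throughout this section we fix an admissible pair $(Z,w)$, and write
$$V=I_+(Z,w)\cong\bigoplus_j R/(U^{N_j}).$$
For any closed, connected, oriented three--manifold $Y$ and any curve $\gamma\subset Y$, set
$$F(Y,\gamma)=I_+(Y\# Z,\gamma\cup w).$$
A cobordism built from two--handles attached to $Y$ gives a cobordism from $Y\# Z$, which is a product over the summand $(Z,w)$. Thus $F$ inherits the exact triangle and the series $\Phi$, and $F(S^3,\gamma)\cong V$ for every $\gamma$. Our aim is the following calculation.

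\begin{prop}
\label{prop:Plumbed}
Let $G$ be almost-rational, with $\HFred(-Y(G))\cong\bigoplus_i\C[U]/(U^{\ell_i})$. Then for every $\gamma$,
$$\dim F(Y(G),\gamma)=\det G\cdot\dim V+2\sum_{i,j}\min(\ell_i,N_j).$$
\end{prop}

We first express the relations \eqref{eq:Lattice} through generating functions. We then show that the series $\Phi$ of a plumbing satisfies them. The proposition is proved at the end of the section.

\subsection{Theta functions of a graph}

\begin{defn}
Let $P$ be an $R$--module with an automorphism $\tau$, and let $p\geq1$. A series $\sum_{k\in\Z}c_kz^k$ with coefficients in $P$ has {\em type $(p,\tau)$} if $c_k=0$ unless $k\equiv p\pmod 2$, and
$$U^ac_{k-2p}=U^b\,\tau c_k\qquad\text{whenever } a,b\geq0\text{ and }a-b=\frac{k-p}{2}.$$
\end{defn}

For example, with $z=e^t$, the series $\theta_\epsilon$ has type $(1,\epsilon)$. In general the relations amount to
\begin{equation}
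\label{eq:Recursion}
c_{k-2p}=U^{(p-k)/2}\tau c_k\quad(k\leq p),\qquad c_k=U^{(k-p)/2}\tau^{-1}c_{k-2p}\quad(k>p).
\end{equation}
So a series of type $(p,\tau)$ is freely determined by its $p$ coefficients $c_k$ with $-p<k\leq p$ and $k\equiv p\pmod 2$. If $P$ is annihilated by a power of $U$, the series is a Laurent polynomial.

Introduce a variable $z_v=e^{t_v}$ for each vertex of $G$. Let $\nu$ be a properly embedded surface in $X(G)$, and let $P$ be an $R$--module of finite length. Define $\Theta_\nu(G;P)$ to be the module of Laurent polynomials in the $z_v$, with coefficients in $P$, which have type $(-m(v),\tau_v)$ in each variable $z_v$. Here
$$\tau_v=(-1)^{\nu\cdot v}\prod_{v'\text{ adjacent to }v}z_{v'}^2.$$
Put $\alpha=\sum t_vv$. Then the elements of $\Theta_\nu(G;P)$ are the finite sums $\sum_{K\in\Char(G)}\phi(K)e^{K(\alpha)}$ such that
\begin{equation}
\label{eq:Signed}
U^a\phi(K+2\PD[v])=(-1)^{\nu\cdot v}\,U^b\phi(K),
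\end{equation}
with $a$ and $b$ as in \eqref{eq:Lattice}. We abbreviate $\Theta_\nu(G)=\Theta_\nu(G;V^*)$, where $V^*$ is the dual vector space. As an $R$--module it is isomorphic to $V$.

\begin{lemma}
\label{lemma:Dimension}
The number $\beta(G)=\dim\Theta_\nu(G)$ is independent of $\nu$. For $G$ as in Proposition~\ref{prop:Plumbed},
$$\beta(G)=\det G\cdot\dim V+\sum_{i,j}\min(\ell_i,N_j).$$
If $G$ is a rational forest, then $\beta(G)=\det G\cdot\dim V$.
\end{lemma}

\begin{proof}
The group $H_2(X(G);\Z)$ acts freely on $\Char(G)$. So there is a function $s\colon\Char(G)\to\{\pm1\}$ with $s(K+2\PD[v])=(-1)^{\nu\cdot v}s(K)$ for all $v$. Replacing $\phi$ by $s\phi$ removes the signs from \eqref{eq:Signed}.

Since $R/(U^N)$ is the kernel of $U^N$ on $\mathcal T^+$, it follows that $\Theta_\nu(G;R/(U^N))$ is isomorphic to the kernel of $U^N$ on $\mathbb H^+(G)$. Theorem~\ref{thm:Lattice} now gives the displayed formula. For a rational tree it gives $\Theta_\nu(G;P)\cong P^{\det G}$ for every $P$. The last statement follows, since $\Theta_\nu(G_1\sqcup G_2;P)=\Theta_\nu(G_1;\Theta_\nu(G_2;P))$.
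\end{proof}

Given a vertex $v$, let $G_+$ be the graph obtained from $G$ by raising $m(v)$ by one.

\begin{lemma}
\label{lemma:Divide}
Suppose that $G_+$ is negative-definite. Let $\nu\subset X(G)$ and $\nu_+\subset X(G_+)$ be surfaces whose mod $2$ intersection numbers differ at $v$ and agree at all other vertices. Then multiplication by $\theta_-(t_v)$ is an isomorphism from $\Theta_{\nu_+}(G_+)$ onto the submodule of $\Theta_\nu(G)$ consisting of those elements which vanish at $z_v=1$.
\end{lemma}

\begin{proof}
Put $p=-m(v)$. Since $G_+$ is negative-definite, $p\geq2$.

We begin with a universal statement in one variable. Let $\Lambda=\C[\tau,\tau^{-1}][[U]]$, and let $S(p,\tau)$ be the module of series of type $(p,\tau)$ with coefficients in $\Lambda$. By \eqref{eq:Recursion} it is free of rank $p$. The coefficients of its elements tend to zero $U$--adically, so such series can be multiplied. Over $\Lambda$ the defining relation is equivalent to the equation $c_{k-2p}=U^{(p-k)/2}\tau c_k$ in $\Lambda[U^{-1}]$, for all $k$. From this one sees that a product of series of types $(p_1,\tau_1)$ and $(p_2,\tau_2)$ has type $(p_1+p_2,\tau_1\tau_2)$. As $\theta_-$ vanishes at $z=1$, we obtain a complex of free $\Lambda$--modules
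\begin{equation}
\label{eq:OneVariable}
0\longrightarrow S(p-1,-\tau)\stackrel{\theta_-}{\longrightarrow}S(p,\tau)\stackrel{z=1}{\longrightarrow}\Lambda\longrightarrow0.
\end{equation}

Modulo $U$, the middle term consists of the Laurent polynomials $c_{-p}z^{-p}+c_{2-p}z^{2-p}+\dots+c_pz^p$ with $c_{-p}=\tau c_p$, and the first map is multiplication by $z-z^{-1}$. Evaluation at $z=1$ is onto, because $c_{p-2}$ is unconstrained. A polynomial in its kernel is divisible by $z-z^{-1}$. The quotient has extreme coefficients $-c_{-p}$ and $c_p$, so it has type $(p-1,-\tau)$. Thus \eqref{eq:OneVariable} is exact modulo $U$. Since $\Lambda$ is $U$--adically complete and the modules are free of finite rank, \eqref{eq:OneVariable} is split exact.

Let $P$ be the module of Laurent polynomials over $V^*$ in the variables other than $z_v$, with $\tau$ acting as $\tau_v$. Tensoring \eqref{eq:OneVariable} with $P$ gives the assertion of the lemma for polynomials which are subject to the condition at $v$ alone.

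It remains to consider the condition at a vertex $v'\neq v$. This is the same for $(G,\nu)$ as for $(G_+,\nu_+)$, and it consists of equations which are linear over $R[z_v,z_v^{-1}]$. Multiplication by $\theta_-$ is injective on Laurent polynomials in $z_v$ with coefficients in any module annihilated by a power of $U$. Indeed, on the graded pieces of the filtration by the kernels of the $U^n$, it is multiplication by $z_v-z_v^{-1}$. Hence a polynomial satisfies the condition at $v'$ if and only if its product with $\theta_-(t_v)$ does.
\end{proof}

\subsection{The relative invariants of a plumbing}

Removing a ball, we regard $X(G)$ as a cobordism from $S^3$ to $Y(G)$. Every curve $\gamma\subset Y(G)$ bounds a surface $\nu$ in it. We write $\Phi_{G,\nu}$ for the resulting series, whose coefficients are maps from $V$ to $F(Y(G),\gamma)$.

\begin{lemma}
\label{lemma:Sphere}
Let $G_p$ consist of a single vertex $v$ of weight $-p\leq-1$. For any $\nu$, the series $\Phi_{G_p,\nu}(tv)$ is a finite sum $\sum c_ke^{kt}$ of type $(p,(-1)^{\nu\cdot v})$. Replacing $\nu$ by $\nu+v$ multiplies each $c_k$ by a unit of $R$.
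\end{lemma}

\begin{proof}
Write $L_p=Y(G_p)$, so that $L_1=S^3$. For $p\geq2$, let $W_p$ be the cobordism from $L_p$ to $L_{p-1}$ given by a $(-1)$--framed handle along a meridian of the unknot. Let $Q_p=W_p\cup\dots\cup W_2$, and let $Q_1$ be the product cobordism. Blowing down repeatedly, we see that $X(G_p)\cup Q_p$ is the product cobordism on $S^3$ blown up $p$ times. With suitable orientations of the exceptional spheres, $v=E_1+\dots+E_p$. The space $H_2(Q_p;\C)$ is the orthogonal complement of $v$, and consists of the classes $\alpha=\sum t_iE_i$ with $\sum t_i=0$. If $\eta\subset Q_p$ is a surface with boundary $\gamma=\partial\nu$, then \eqref{eq:Compose} and \eqref{eq:Blowup} give
\begin{equation}
\label{eq:Product}
\Phi_{Q_p,\eta}(\alpha)\circ\Phi_{G_p,\nu}(tv)\doteq\prod_{i=1}^p\theta_{\epsilon_i}(t_i+t)
\end{equation}
as operators on $V$, where $\epsilon_i=(-1)^{(\nu\cup\eta)\cdot E_i}$. Note that $\prod\epsilon_i=(-1)^{\nu\cdot v}$.

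We claim that for each $\gamma\subset L_p$ there is an $\eta$ for which the coefficients of $\Phi_{Q_p,\eta}$ have no common kernel on $F(L_p,\gamma)$. This is clear for $p=1$. For $p\geq2$, consider an exact sequence
$$V\stackrel{A}{\longrightarrow}F(L_p,\gamma)\stackrel{B}{\longrightarrow}F(L_{p-1},\gamma')$$
from Theorem~\ref{thm:Triangle}. Let $\eta$ be the union of the surface in $W_p$ which defines $B$ with a surface in $Q_{p-1}$ provided by induction. Suppose that $\Phi_{Q_p,\eta}(\alpha)a=0$ identically in $\alpha$. Restricting $\alpha$ to $H_2(Q_{p-1};\C)$ shows that $Ba=0$, so $a=Aa_0$ for some $a_0\in V$. Now $A=\Phi_{G_p,\nu'}(0)$ for some surface $\nu'$. Applying \eqref{eq:Product} to $\nu'$ with $t=0$, we find that $a_0$ is annihilated by a product $\prod\theta_{\pm}(t_i)$, restricted to the hyperplane $\sum t_i=0$. Modulo $U$ this is $\prod(e^{t_i}\pm e^{-t_i})$, which is a non-zero power series on the hyperplane because $p\geq2$. So one of the Taylor coefficients of the product is a unit of $R$. Therefore $a_0=0$, and the claim follows.

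Choose such an $\eta$. The right side of \eqref{eq:Product} is
$$\sum_{k_1,\dots,k_p\ \mathrm{odd}}\Big(\prod_i\epsilon_i^{(k_i-1)/2}\,U^{(k_i^2-1)/8}\,e^{k_it_i}\Big)e^{kt},\qquad k=k_1+\dots+k_p.$$
Only finitely many terms act non-trivially on $V$. The sum is therefore annihilated by $\prod_k(\partial_t-k)$, where $k$ runs over a finite set of integers congruent to $p$ modulo $2$. By the claim, $\Phi_{G_p,\nu}(tv)$ is annihilated by the same operator. So it is a finite sum $\sum c_ke^{kt}$ over such integers.

Lowering every $k_i$ by $2$ changes $k$ to $k-2p$ and does not change $\sum k_it_i$. It multiplies the expression in parentheses by $(-1)^{\nu\cdot v}U^{(p-k)/2}$. Thus the right side of \eqref{eq:Product} has type $(p,(-1)^{\nu\cdot v})$ in $e^t$, and by the claim so does $\sum c_ke^{kt}$.

Finally, adding $v$ to $\nu$ reverses every $\epsilon_i$. This multiplies the coefficient of $e^{kt}$ on the right by $(-1)^{(k-p)/2}$. One more application of the claim gives the last statement.
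\end{proof}

For a linear functional $\xi$ on $F(Y(G),\gamma)$, define
$$T_{G,\nu}(\xi)=\xi\circ\Phi_{G,\nu}\Big(\sum_v t_vv\Big).$$
This is a power series in the $t_v$ with coefficients in $V^*$, and it depends $R$--linearly on $\xi$.

\begin{lemma}
\label{lemma:T}
The map $T_{G,\nu}$ takes values in $\Theta_\nu(G)$. Its kernel depends on $\gamma$, but not on the choice of $\nu$.
\end{lemma}

\begin{proof}
Fix a vertex $v$, of weight $-p$. Attaching its handle first, we write $X(G)=X(G_p)\cup W$, where $H_2(W;\C)$ is the orthogonal complement $v^\perp$. For $\alpha'\in v^\perp$, equation \eqref{eq:Compose} and Lemma~\ref{lemma:Sphere} give
\begin{equation}
\label{eq:Factor}
\Phi_{G,\nu}(tv+\alpha')\doteq\sum_k\big(\Phi_W(\alpha')\circ c_k\big)\,e^{kt}.
\end{equation}
So for every $v$, the series $\Phi_{G,\nu}$ is annihilated by a polynomial in $\partial/\partial t_v$ whose roots are distinct integers congruent to $m(v)$ modulo $2$. Decomposing into simultaneous eigenfunctions of these derivatives, we can write $\Phi_{G,\nu}(\alpha)$ as a finite sum $\sum_{K\in\Char(G)}\phi(K)e^{K(\alpha)}$.

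The coefficient of $e^{kt}$ on the left of \eqref{eq:Factor} is then $\sum_{K(v)=k}\phi(K)e^{K(\alpha')}$. The classes $K$ with $K(v)=k$ have distinct restrictions to $v^\perp$. Adding $2\PD[v]$ preserves this restriction and changes $k$ to $k-2p$. By the linear independence of exponentials, the relations among the $c_k$ imply \eqref{eq:Signed}. This proves the first statement.

Two surfaces with boundary $\gamma$ differ mod $2$ by a sum of vertices. Adding $v$ to $\nu$ multiplies each term of \eqref{eq:Factor} by a unit. The image of each coefficient is an $R$--submodule, so it is unchanged. The kernel of $T_{G,\nu}$ is the annihilator of the sum of these images, and the second statement follows.
\end{proof}

\subsection{The induction}

Let $f(G,\gamma)=\dim F(Y(G),\gamma)$, and let $r(G,\gamma)$ be the rank of $T_{G,\nu}$. Both depend only on $G$ and the mod $2$ homology class of $\gamma$. By Lemmas~\ref{lemma:Dimension} and~\ref{lemma:T}, neither the injectivity nor the surjectivity of $T_{G,\nu}$ depends on $\nu$, and we drop the surface from the notation.

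Suppose that $G_+$ is negative-definite. Expanding the determinant along the row of $v$ gives
\begin{equation}
\label{eq:Det}
\det G=\det G_++\det(G-v).
\end{equation}
Theorem~\ref{thm:Triangle} gives an exact triangle
\begin{equation}
\label{eq:Triangle}
\cdots\longrightarrow F(Y(G-v),\gamma_0)\stackrel{A}{\longrightarrow}F(Y(G),\gamma)\stackrel{B}{\longrightarrow}F(Y(G_+),\gamma_+)\longrightarrow\cdots,
\end{equation}
in which we may prescribe either $\gamma$ or $\gamma_+$. Adding the cobordism for $A$ to $X(G-v)$ gives $X(G)$. Adding next the cobordism for $B$ attaches a leaf $E$ of weight $-1$ to $v$. The result is $X(G_+)\#\CPbar$, where the vertex of $G_+$ corresponding to $v$ is the class $v+E$.

Choose a surface in $X(G-v)$ bounded by $\gamma_0$, and extend it by the surfaces which define $A$ and $B$. The extension has odd intersection with $E$. So the surfaces which it determines in $X(G)$ and $X(G_+)$ satisfy the hypothesis of Lemma~\ref{lemma:Divide}. Since $v=(v+E)-E$ and $\theta_-$ is an odd function, equations \eqref{eq:Compose} and \eqref{eq:Blowup} give
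\begin{equation}
\label{eq:Squares}
T_{G-v}(A^*\xi)\doteq T_G(\xi)\big|_{z_v=1},\qquad T_G(B^*\xi_+)\doteq\theta_-(t_v)\,T_{G_+}(\xi_+).
\end{equation}

We say that $G$ is {\em good} if $r(G,\gamma)=f(G,\gamma)=\det G\cdot\dim V$ for all $\gamma$. In particular, $T_G$ is then injective.

\begin{lemma}
\label{lemma:NoBad}
A negative-definite forest with no bad vertices is good.
\end{lemma}

\begin{proof}
We use induction on $\sum|m(v)|$. The empty graph is good.

Suppose that some vertex of degree at most one has weight $-1$. Blowing it down gives a smaller negative-definite forest with no bad vertices and with the same boundary. By \eqref{eq:Blowup} the kernel of $T$ is unchanged, since $\theta_\pm$ has a Taylor coefficient which is a unit. So $G$ is good.

Otherwise, choose a vertex $v$ of degree at most one. Then $m(v)\leq-2$, and $G_+$ has no bad vertices. The component of $G_+$ containing $v$ has a vertex $v'$ with $m(v')<-\deg(v')$, namely $v$ itself if it is isolated, and another leaf if it is not. Hence $G_+$ is negative-definite, by diagonal dominance. By induction, $G_+$ and $G-v$ are good.

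Fix $\gamma$ in \eqref{eq:Triangle}. The second equation of \eqref{eq:Squares} and Lemma~\ref{lemma:Divide} show that $T_G\circ B^*$ is injective. So $B$ is onto, and the triangle is a short exact sequence. By \eqref{eq:Det}, $f(G,\gamma)=\det G\cdot\dim V$. If $T_G(\xi)=0$, then the first equation of \eqref{eq:Squares} gives $A^*\xi=0$. Hence $\xi$ lies in the image of $B^*$, and so $\xi=0$.
\end{proof}

For more general graphs we consider the following condition:
\begin{equation}
\label{eq:Star}
r(G,\gamma)=\beta(G)\quad\text{and}\quad f(G,\gamma)=2\beta(G)-\det G\cdot\dim V\quad\text{for all }\gamma.
\end{equation}
The first equation says that $T_G$ is onto $\Theta_\nu(G)$. By Lemma~\ref{lemma:Dimension}, a rational forest satisfies \eqref{eq:Star} if and only if it is good.

\begin{lemma}
\label{lemma:Raise}
Suppose that $G_+$ is negative-definite, that $G-v$ is good, and that $G$ satisfies \eqref{eq:Star}. Then $G_+$ satisfies \eqref{eq:Star}.
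\end{lemma}

\begin{proof}
Fix $\gamma_+$ in \eqref{eq:Triangle}, and let $\Psi\in\Theta_{\nu_+}(G_+)$. By Lemma~\ref{lemma:Divide}, $\theta_-(t_v)\Psi$ lies in $\Theta_\nu(G)$ and vanishes at $z_v=1$. Write it as $T_G(\xi)$. Since $T_{G-v}$ is injective, \eqref{eq:Squares} gives $A^*\xi=0$, so $\xi=B^*\xi_+$ for some $\xi_+$. Using \eqref{eq:Squares} again and cancelling $\theta_-(t_v)$, we get $\Psi\doteq T_{G_+}(\xi_+)$. Thus $T_{G_+}$ is onto.

Since $T_G$ is onto and $T_{G-v}$ is injective, $A^*$ has the same rank as evaluation at $z_v=1$ on $\Theta_\nu(G)$. By Lemma~\ref{lemma:Divide}, this rank is $\beta(G)-\beta(G_+)$. Exactness now gives
\begin{align*}
f(G_+,\gamma_+)&=f(G,\gamma)+f(G-v,\gamma_0)-2\rank A\\
&=2\beta(G_+)-\big(\det G-\det(G-v)\big)\dim V,
\end{align*}
and we conclude by \eqref{eq:Det}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Plumbed}]
We show first that every rational forest is good, by induction on the number of vertices. Lower the weights until there are no bad vertices. The resulting forest is rational, and it is good by Lemma~\ref{lemma:NoBad}, so it satisfies \eqref{eq:Star}. Now restore the weights one unit at a time. Each intermediate forest is rational, and deleting a vertex from it leaves a good forest by induction. So Lemma~\ref{lemma:Raise} applies at each step. The original forest therefore satisfies \eqref{eq:Star}, and hence is good.

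Let $G$ be almost-rational, and let $v$ be a vertex whose weight can be lowered so as to give a rational tree. That tree satisfies \eqref{eq:Star}, and $G-v$ is a rational forest, hence good. Raising the weight of $v$ one unit at a time, we see from Lemma~\ref{lemma:Raise} that $G$ satisfies \eqref{eq:Star}. It remains to substitute the value of $\beta(G)$ from Lemma~\ref{lemma:Dimension}.
\end{proof}

\section{Relationship with the reduced instanton group}
\label{sec:Reduced}

When $Y$ is a homology sphere, the connected sum theorem gives a second calculation of $\dim F(Y,\emptyset)$. Theorem~\ref{intro:Reduced} will follow by comparing the two calculations as $Z$ varies.

\begin{prop}
\label{prop:Sum}
Let $Y$ be any integral homology sphere, with $\Ired(Y)$ as in \eqref{eq:IredForm}. For any admissible $(Z,w)$, in the notation of Section~\ref{sec:Lattice},
$$\dim F(Y,\emptyset)=\dim V+2\sum_{i,j}\min(\ell'_i,N_j).$$
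\end{prop}

\begin{proof}
Write $C=H\oplus C'$, where $H\cong I(Y)$ consists of cycles and $C'$ is an acyclic subcomplex. The copy of $C'[y]$ in the second summand of $\mathcal C(Y)$ is a contractible subcomplex. After dividing by it, the copy of $C'[y]$ in the first summand is a contractible quotient complex. So $\mathcal C(Y)$ is homotopy equivalent over $\C[y]$ to
$$H[y]\oplus H[y]\oplus\C[y],\qquad \mathbf d(a,b,r)=\big(0,\ (u_H-y)a+\delta'r,\ \delta a\big).$$
Here $u_H$ is $\tilde u$ followed by projection to $H$, while $\delta$ and $\delta'$ now denote the maps on homology.

Suppose that $\delta=0$. Then the complex is the mapping cone of
$$H[y]\oplus\C[y]\longrightarrow H[y],\qquad(a,r)\mapsto(u_H-y)a+\delta'r.$$
The cokernel of this map is the quotient of $H$ by the span of the $u_H^n\delta'(1)$, with $y$ acting as $u_H$. In this case $\tilde u$ takes cycles to cycles, and it takes boundaries to boundaries modulo $\delta'(1)$. Hence the cokernel is $\Ired(Y)$, with $y$ acting as $u$. The kernel is free of rank one.

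If instead $\delta'=0$, the complex is the mapping cone of a map $H[y]\to H[y]\oplus\C[y]$, and the same discussion applies to its transpose. A matrix and its transpose have the same elementary divisors. So in either case, by the Smith normal form, $\mathcal C(Y)$ is homotopy equivalent to the direct sum of $\C[y]$ and the mapping cones of
$$(y-8)^{\ell'_i}\colon\C[y]\to\C[y]\qquad\text{and}\qquad(y+8)^{\ell'_i}\colon\C[y]\to\C[y],$$
taken over all $i$.

Now apply Theorem~\ref{thm:ConnSum}. The operator $y$ on $I(Z,w)$ has Jordan blocks of sizes $N_j$ for each of the eigenvalues $\pm8$. The free summand contributes $2\dim V$ to the dimension of $I(Y\# Z,w)$. Each mapping cone contributes the kernel and the cokernel of $(y\pm8)^{\ell'_i}$ on $I(Z,w)$, of total dimension $2\sum_j\min(\ell'_i,N_j)$. Adding these and dividing by two gives the result.
\end{proof}

Let $N(Z,w)$ be the least $n\geq0$ for which $U^n$ annihilates $I_+(Z,w)$. When this group is non-zero, $N(Z,w)$ is the largest of the $N_j$.

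\begin{lemma}
\label{lemma:Test}
For each $n\geq1$ there is an admissible pair with $N(Z,w)=n$.
\end{lemma}

\begin{proof}
Let $Z_k$ be the zero--surgery on the torus knot $T_{2,2k+1}$, let $w$ be a meridian, and put $n_k=N(Z_k,w)$. By Theorem~\ref{thm:Nilpotent}, $n_0=0$. It suffices to show that $|n_{k+1}-n_k|\leq1$ and that the $n_k$ are unbounded.

Consecutive knots in this family differ by a crossing change. So one of $Z_k$ and $Z_{k+1}$ is obtained from the other by $+1$ surgery on a crossing circle, which has linking number zero with the knot. Tubing the crossing disk along one arc of the knot gives a genus one Seifert surface for this circle. We place $w$ around the other arc, so that it misses the surface. The middle manifold of Theorem~\ref{thm:Triangle} then contains a torus meeting $w\cup c$ once. By Theorem~\ref{thm:Nilpotent}, its group $I_+$ is annihilated by $U$. By exactness, if $U^n$ annihilates one of the other two groups in the triangle, then $U^{n+1}$ annihilates the remaining one. Thus $|n_{k+1}-n_k|\leq1$.

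Next, Floer's exact triangle for a knot in $S^3$ gives $I(Z_k,w)\cong I(S^3_1(T_{2,2k+1}))$, cf.\ \cite{BD}. By Taubes' theorem \cite{Taubes} and Casson's surgery formula, this group has Euler characteristic $\pm\Delta''_{T_{2,2k+1}}(1)=\pm k(k+1)$. Hence
$$\dim I_+(Z_k,w)\geq\frac{k(k+1)}{2}.$$

Let $s_k$ be the number of cyclic summands of $I_+(Z_k,w)$. To bound it, let $F^\#$ denote the theory $F$ of Section~\ref{sec:Lattice} formed with the three--torus, for which $V=\C$. Its dimension is that of framed instanton homology, so \cite[Theorem~1.3]{Scaduto} gives $\dim F^\#(Z_k,w)=2s_k$. Raising an integral surgery coefficient by one changes $\dim F^\#$ by at most one, for a suitable choice of curve, by the exact triangle. The $(4k+1)$--surgery on $T_{2,2k+1}$ is a lens space \cite{Moser}, and by Lemma~\ref{lemma:NoBad} it has $\dim F^\#=4k+1$ for any curve. Therefore $2s_k\leq2(4k+1)$. It follows that
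$$n_k\geq\frac{k(k+1)}{2(4k+1)},$$
which is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:Reduced}]
For $n\geq0$, put
$$e(n)=\sum_i\min(\ell_i,n)-\sum_i\min(\ell'_i,n).$$
Since $\det G=1$, Propositions~\ref{prop:Plumbed} and~\ref{prop:Sum} show that $\sum_je(N_j)=0$ for every admissible $(Z,w)$. Suppose inductively that $e$ vanishes below $n$. By Lemma~\ref{lemma:Test}, we can choose $(Z,w)$ so that the largest $N_j$ is $n$. The sum is then a positive multiple of $e(n)$, so $e(n)=0$.

Finally, $e(n)-e(n-1)$ is the number of $\ell_i$ which are at least $n$, minus the number of $\ell'_i$ which are at least $n$. As this vanishes for all $n\geq1$, the two collections of integers agree.
\end{proof}

\section{Casson's invariant and the correction terms}
\label{sec:Casson}

Let $\lambda$ denote Casson's invariant, normalized so that $\lambda(\Sigma(2,3,5))=-1$. It appears as an Euler characteristic in both theories. For any integral homology sphere $Y$,
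\begin{equation}
\label{eq:Casson}
|\chi(I(Y))|=2|\lambda(Y)|\qquad\text{and}\qquad\lambda(Y)=\chi(\HFred(Y))-\frac{d(Y)}{2},
\end{equation}
by \cite{Taubes} and \cite[Theorem~1.3]{AbsGraded} respectively.

\begin{proof}[Proof of Theorem~\ref{intro:Defect}]
Since $Y$ bounds a negative-definite plumbing, $h(Y)\geq0$, and also $d(Y)\geq0$ by \cite[Corollary~9.8]{AbsGraded}. By Theorem~\ref{thm:Lattice}, $\HFred(-Y)$ has even grading, so its Euler characteristic is its dimension. Apply the second equation of \eqref{eq:Casson} to $-Y$, and recall that $\lambda$ and $d$ change sign with the orientation. We obtain
$$|\chi(I(Y))|=2\dim\HFred(-Y)+d(Y).$$
On the other hand, equation \eqref{eq:hDim} and Theorem~\ref{intro:Reduced} give
$$\dim I(Y)=2\dim\HFred(-Y)+2h(Y).$$
The theorem follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:h}]
Both $h$ and $d$ vanish on $S^3$ and change sign with the orientation. So we may assume that $Y=\Sigma(a_1,\dots,a_n)$, oriented as the boundary of its negative-definite star-shaped plumbing, which is almost-rational. The group $I(Y)$ lies in a single $\Z/2\Z$--grading. For $n=3$ this is a theorem of Fintushel and Stern \cite{FSseifert}. For larger $n$ it follows from their index calculation, together with the fact that the components of the representation variety admit Morse functions all of whose critical points have even index \cite{KK}; see also \cite{FurutaSteer}. Thus $\dim I(Y)=|\chi(I(Y))|$, and Theorem~\ref{intro:Defect} gives $2h(Y)=d(Y)$.
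\end{proof}

\end{document}
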